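\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newcommand{\rn}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eig}{\operatorname{eig}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Inner radii and widths of max-plus definite eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The radius of the largest Hilbert ball in the eigenspace of a definite $n\times n$ max-plus matrix is known to be a cycle mean, and to equal the distance from the eigenspace to the nearest tropical hyperplane. We treat all dimensions. We express the radius $r_k$ of the largest inscribed $k$-dimensional ball through cycle means, and prove that the distance $w_k$ to the nearest tropical linear space of rank $k$ satisfies $r_k\le w_k\le (k+1)(n-k)r_k/n$. Both bounds are attained for all $n$ and $k$.
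\end{abstract}
\keywords{Max-algebra, definite matrix, polytrope, Hilbert distance, inner radius, tropical linear space}
\subjclass[2020]{15A80, 14T15, 52A40.}
\maketitle

\section{Introduction}\label{s:intro}

This paper extends to all dimensions a theorem of S.~Sergeev~\cite{Ser}: the largest Hilbert ball in the eigenspace of a definite matrix $A$ has radius $-\lambda(\tilde A)$, where $\lambda(\tilde A)$ is the maximal cycle mean of the off-diagonal part of $A$. The strongest sequel known to us is due to Akian, Gaubert, Qi and Saadi~\cite{AGQS}. They proved that the inner radius of any tropical polytope equals its distance to the nearest tropical hyperplane. Inscribed balls are also studied in~\cite{BYM} and~\cite{GJST}. These results concern balls of full dimension. Gaubert and MacCaig~\cite{GM} deal with a degenerate eigenspace by projecting it isomorphically onto a full-dimensional one.

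We compare the radius $r_k$ of the largest $k$-dimensional ball in the eigenspace with the distance $w_k$ from the eigenspace to the nearest tropical linear space of rank $k$, that is, of projective dimension $k-1$. Our main result (Prop.~\ref{p:main}) states that, for every definite $n\times n$ matrix and every $1\le k\le n-1$,
\[
r_k\le w_k\le\frac{(k+1)(n-k)}{n}\,r_k,
\]
and that neither constant can be improved for any pair $(n,k)$. For $k=n-1$ this is the equality given by \cite{Ser} and~\cite{AGQS}. For $k=1$ it is Bohnenblust's inequality~\cite{Boh} between circumradius and diameter, taken in the Hilbert norm. The cases $1<k<n-1$ appear to be new. They solve the max-plus analogue of the Perel'man--Pukhov problem on successive radii of convex bodies (see~\cite{GMe}). Unlike the theorem of~\cite{AGQS}, our result is confined to definite eigenspaces; Example~3 gives a reason for this.

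Sect.~\ref{s:tools} fixes the notation. In Sect.~\ref{s:radii} we compute $r_k$, prove the lower bound and exhibit the extremal matrices. In Sect.~\ref{s:lifts} we reduce the upper bound to the construction of a matrix of small rank over a valued field, and we develop the building blocks. These are assembled in Sect.~\ref{s:low} for $n\ge 2k+2$ and in Sect.~\ref{s:high} for $n\le 2k+1$.

\section{Background from max-algebra}\label{s:tools}

We write $\oplus=\max$ and $\odot=+$ for the operations of $\rn_{\max}=\rn\cup\{-\infty\}$ and for their matrix versions. All other arithmetic is conventional. The standard facts recalled here can be found in \cite{But} and~\cite{MS}.

Let $N=\{1,\dots,n\}$; its elements are called \emph{points}. An $n\times n$ matrix $A$ over $\rn_{\max}$ is \emph{definite} if its diagonal entries and its maximal cycle mean are all $0$. Irreducibility is not assumed. The closure $A^*=I\oplus A\oplus A^{\odot2}\oplus\dots$ then exists, and we put
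\[
d_{ij}=-A^*_{ij}\in\rn\cup\{+\infty\},\qquad s_{ij}=d_{ij}+d_{ji}\ge0 .
\]
We have $d_{ii}=0$ and $d_{ij}\le d_{il}+d_{lj}$. As in~\cite{Ser} we work with eigenvectors of full support, which form the nonempty set
\[
\eig(A)=\{\,x\in\rn^n\mid A^*\odot x=x\,\}=\{\,x\in\rn^n\mid x_j-x_i\le d_{ij}\text{ for all }i,j\,\}.
\]
The \emph{Hilbert distance} on $\rn^n$ is $d_H(x,y)=\max_i(x_i-y_i)-\min_i(x_i-y_i)$.

A \emph{cycle} $C$ is a cyclically ordered set of at least two points. Its \emph{length} $d(C)$ is the sum of $d_{ij}$ over its arcs, and its \emph{mean} is $d(C)/|C|$. Deleting points from a cycle does not increase the length. In particular $s_{ij}\le d(C)$ for $i,j\in C$. The least mean of a cycle contained in $J\subset N$ is denoted by $\rho(J)$.

A \emph{rescaling} replaces $d_{ij}$ by $d_{ij}+\varphi_i-\varphi_j$, where $\varphi\in\rn^n$. It translates $\eig(A)$ and preserves the lengths of cycles. If all cycles in $J$ have mean at least $\mu\in\rn$, then some rescaling gives $d_{ij}\ge\mu$ for all distinct $i,j\in J$. The same is true with `at most' and $\le$.

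A \emph{valuated matroid} of rank $k$ is a function $p\not\equiv-\infty$ from the $k$-subsets of $N$ to $\rn_{\max}$ which satisfies the exchange axiom of~\cite{DW}. It defines a \emph{tropical linear space of rank $k$}, the set of all $y\in\rn_{\max}^n$ such that
\begin{equation}\label{e:tls}
y_i+p(B)\le\max_{j\in B}\,\bigl(y_j+p(B+i-j)\bigr)\qquad\text{whenever } |B|=k,\ i\notin B .
\end{equation}
Here $B+i-j=(B\cup\{i\})\setminus\{j\}$. Such a space is closed under max-plus linear combinations, and its translates are again tropical linear spaces.

Let $\K$ be the field of Hahn series in $\tau$ with complex coefficients and real exponents. Its valuation $\val$ is the least exponent, and $\mathcal O$ is its valuation ring. If $V\subset\K^n$ is a subspace of dimension $k$, then the negated valuations of its Pl\"ucker coordinates form a valuated matroid, whose tropical linear space contains $-\val(V)$. The spaces obtained in this way are called \emph{realizable}.

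\section{Inner radii and widths}\label{s:radii}

Let $1\le k\le n-1$. The $k$-dimensional Hilbert ball
$\mathcal B_r=\{\,y\in\rn^{k+1}\mid d_H(y,0)\le r\,\}$
is closed under max-plus linear combinations. The \emph{$k$-th inner radius} $r_k(A)$ is the supremum of all $r\ge0$ for which there is an injective max-plus linear map $\mathcal B_r\to\eig(A)$. The \emph{$k$-th width} is
\[
w_k(A)=\inf_L\ \sup_{x\in\eig(A)}\ \inf_{y\in L\cap\rn^n}d_H(x,y),
\]
where $L$ runs over the tropical linear spaces of rank $k$.

The following formula reduces to Sergeev's when $k=n-1$, since $\rho(N)=-\lambda(\tilde A)$.

\begin{proposition}\label{p:radius}
$r_k(A)=\max\{\,\rho(J)\mid J\subset N,\ |J|=k+1\,\}$.
\end{proposition}

\textbf{Proof.} Let $|J|=k+1$ and let $r$ be real, $0\le r\le\rho(J)$. Rescale so that $d_{ij}\ge r$ for distinct $i,j\in J$, and take $x\in\eig(A)$ with all entries at most $-r$. Index the coordinates of $\mathcal B_r$ by $J$. The linear map $\psi(y)=\bigoplus_{j\in J}y_j\odot(A^*_{\cdot j}\oplus x)$ sends $\mathcal B_r$ into $\eig(A)$. It is injective because $\psi(y)_j=y_j$ for $j\in J$.

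Conversely, let $r>0$ and let $\psi\colon\mathcal B_r\to\eig(A)$ be linear and injective. Then $\psi(y)\le\psi(y')$ implies $y\le y'$. Let $u^a$ be the image of the vector with $0$ in position $a$ and $-r$ elsewhere. The inequality $u^a\le\alpha\odot\bigoplus_{b\ne a}u^b$ fails for every $\alpha<r$. So there is a point $i_a$ with $u^a_{i_a}\ge u^b_{i_a}+r$ for all $b\ne a$. These $k+1$ points are distinct, and
\[
d_{i_ai_b}\ge u^b_{i_b}-u^b_{i_a}\ge u^b_{i_b}-u^a_{i_a}+r\qquad(a\ne b).
\]
Hence every cycle on them has mean at least $r$.\hfill$\square$

We can now state the main result.

\begin{proposition}\label{p:main}
Let $A$ be a definite $n\times n$ matrix and let $1\le k\le n-1$. Then
\begin{equation}\label{e:main}
r_k(A)\le w_k(A)\le\frac{(k+1)(n-k)}{n}\,r_k(A).
\end{equation}
If $r_k(A)$ is finite, then all of $\eig(A)$ lies within distance $(k+1)(n-k)r_k(A)/n$ of a realizable tropical linear space of rank $k$. For all $n$ and $k$, each of the two inequalities is an equality for some $A$ with $0<r_k(A)<\infty$.
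\end{proposition}

The upper bound occupies Sects.~\ref{s:lifts}--\ref{s:high}. The lower bound and the sharpness both rest on an exchange inequality. One may read it as saying that $p$ is a potential for $k$ servers which answer each request at amortized cost at most $\delta$. For the link between servers and valuated matroids see~\cite{CKZ}.

\begin{proposition}\label{p:lower}
\begin{itemize}
\item[1)] If $\delta>w_k(A)$, then some valuated matroid $p$ of rank $k$ has the following property: whenever $p(B)$ is finite and $i\notin B$, there is $j\in B$ with
\begin{equation}\label{e:exch}
p(B+i-j)\ge p(B)+d_{ji}-\delta .
\end{equation}
\item[2)] $r_k(A)\le w_k(A)$.
\end{itemize}
\end{proposition}

\textbf{Proof.} 1) Choose $p$ so that every $x\in\eig(A)$ is within distance $\delta$ of a solution $y$ of~(\ref{e:tls}). Take $x=A^*_{\cdot i}\oplus x'$, where $x'\in\eig(A)$ has all entries at most $-T<0$. Then $y_i-y_j\ge\min(d_{ji},T)-\delta$. By~(\ref{e:tls}), some $j\in B$ satisfies $p(B+i-j)\ge p(B)+\min(d_{ji},T)-\delta$. Since $p$ is bounded above, the minimum equals $d_{ji}$ when $T$ is large.

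2) Let $|J|=k+1$, let $r\le\rho(J)$ be real, and rescale so that $d_{ji}\ge r$ for distinct $i,j\in J$. Take $\delta$ and $p$ as in 1). Among the sets $B$ with finite $p(B)$, maximize first $|B\cap J|$ and then $p(B)$. Apply~(\ref{e:exch}) to some $i\in J\setminus B$. The first maximality forces $j\in J$, and the second gives $\delta\ge d_{ji}\ge r$.\hfill$\square$

Two examples prove the last assertion of Prop.~\ref{p:main}.

\medskip
\emph{Example 1.} If all off-diagonal entries of $A$ are $-1$, then $\eig(A)$ is the unit ball and $r_k(A)=1$. Some tropical linear space of rank $k$ passes through the centre, so $w_k(A)=1$.

\medskip
\emph{Example 2.} Read the indices modulo $n$. Let $A_{i,i+1}=-1$, and let the other off-diagonal entries be $-\infty$. Then $\eig(A)$ is a simplex, and $d_{ij}$ is the residue of $j-i$ in $\{0,\dots,n-1\}$. Every cycle has length at least $n$, with equality if its points are in the natural cyclic order. Therefore $r_k(A)=n/(k+1)$.

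Take $\delta$ and $p$ as in Prop.~\ref{p:lower}, and put $\Phi(B,i)=p(B)+\sum_{j\in B}d_{ji}$. Let $(B,i)$ maximize $\Phi$ subject to $i\in B$. We have
\[
\Phi(B,i-1)=\Phi(B,i)+(n-1)-(k-1),
\]
so $i-1\notin B$. By~(\ref{e:exch}) there is a set $B'$ containing $i-1$ with $\Phi(B',i-1)\ge\Phi(B,i-1)-\delta$. Hence $\delta\ge n-k$. Thus $w_k(A)\ge n-k$, which is the right-hand side of~(\ref{e:main}).

\section{Lifts of small rank}\label{s:lifts}

Fix $\eps\ge0$. A \emph{lift} of $S\subset N$ is a matrix $M\in\K^{S\times S}$ such that
\[
\val M_{ij}\ge d_{ij}\quad\text{and}\quad\val M_{ii}\le\eps\qquad\text{for all }i,j\in S.
\]
Let $f(S)$ be the least rank of a lift of $S$. This is a valued version of Haemers' minimal rank of a graph~\cite{Hae}. The number $f(S)$ is at most $|S|$, is invariant under rescaling, and does not increase when $\eps$ grows. Principal submatrices and block diagonal matrices show that
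\[
f(S)\le f(S_1)+\dots+f(S_l)\qquad\text{whenever }S\subset S_1\cup\dots\cup S_l .
\]
We use this inequality without further mention.

\begin{proposition}\label{p:lift}
If $f(N)\le k$, then $\eig(A)$ lies within distance $\eps$ of a realizable tropical linear space of rank $k$.
\end{proposition}

\textbf{Proof.} Let $M$ be a lift of rank at most $k$, and put $\hat M=-\val M$. The columns of $\hat M$ lie in a realizable space of rank $k$, and so does $\hat M\odot x$ for every $x$. If $x\in\eig(A)$, then $(-\eps)\odot x\le\hat M\odot x\le A^*\odot x=x$.\hfill$\square$

Two distinct points $i,j$ are \emph{close} if $s_{ij}\le\eps$. A set without close points is \emph{separated}. Statement 1) below is the partial clique construction of Birk and Kol~\cite{BK}, and statement 3) is the usual greedy clustering argument (see~\cite{Gon}).

\begin{proposition}\label{p:basic}
Let $S\subset N$, and let $h$ and $t$ be nonnegative integers.
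\begin{itemize}
\item[1)] If for each $i\in S$ fewer than $h$ points $j\in S$ have $d_{ij}>\eps$, then $f(S)\le h$.
\item[2)] If every nonempty $Z\subset S$ has a point $a$ with $\sum_{v\in Z}s_{av}\le\eps|Z|$, then $f(S)\le1$. In particular, $f(\{i,j\})\le1$ if $s_{ij}\le2\eps$.
\item[3)] If $f(S)>h$, then every separated subset of $S$ with at most $h+1$ points lies in a separated subset of $S$ with $h+1$ points.
\item[4)] Let $S$ lie on a cycle of length at most $c$, where $c>\eps$. If $tc\le\eps|S|$, then $f(S)\le|S|-t$. Equivalently, if $|S|\le hc/(c-\eps)$, then $f(S)\le h$.
\end{itemize}
\end{proposition}

\textbf{Proof.} 1) Put $M_{ij}=\tau^\eps\prod_l(j-l)$, the product being over all $l\in S$ with $d_{il}>\eps$. This is a lift, and its rows are polynomials in $j$ of degree less than $h$.

2) Routing each arc of a cycle $Z$ through $a$ gives $d(Z)\le\sum_{v\in Z}s_{av}$. So all means are at most $\eps$, and after a rescaling 1) applies with $h=1$.

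3) Let $S_a=\{\,v\in S\mid s_{av}\le\eps\,\}$. For $i,j\in S_a$ we have $d_{ij}+d_{ai}-d_{aj}\le s_{ai}\le\eps$, so $f(S_a)\le1$ by 1). When $a$ runs over a maximal separated subset of $S$, the sets $S_a$ cover $S$. Hence every such subset has more than $h$ points.

4) We may assume that $t\ge1$, so that $|S|>t$. Delete the points outside $S$ from the cycle, and rescale so that each remaining arc has length at most $c/|S|$. Then $d_{ij}\le\eps$ for the $t$ points $j$ that follow $i$. Apply 1) with $h=|S|-t$.\hfill$\square$

In the rest of this section $\eps>0$. The conclusion of statement 4) survives if only the small subsets of $S$ are known to lie on short cycles.

\begin{proposition}\label{p:ham}
Let $S$ be separated, and let $h\ge1$, $\ell>\eps$ and $|S|\le h\ell/(\ell-\eps)$. If any $h+1$ points of $S$ lie on a cycle of length at most $\ell$, then $f(S)\le h$.
\end{proposition}

\textbf{Proof.} We may assume that $t=|S|-h\ge1$. Put $\mu=\eps/t$. The bound on $|S|$ says that $\ell\le\eps+h\mu$.

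Suppose that a cycle $C\subset S$ has mean at most $\mu$. Then $c=\mu|C|$ satisfies $c\ge d(C)>\eps$ and $tc=\eps|C|$. So $f(C)\le|C|-t$ by Prop.~\ref{p:basic},~4), and $f(S)\le h$.

Otherwise rescale so that $d_{ij}>\mu$ for all distinct $i,j\in S$. If some $i$ had $d_{ij}>\eps$ for $h$ points $j$, then every cycle on these $h+1$ points would be longer than $\eps+h\mu\ge\ell$. So Prop.~\ref{p:basic},~1) applies.\hfill$\square$

If Prop.~\ref{p:basic},~4) is applied to two cycles separately, then each of them uses up a whole number of points. The next proposition avoids this rounding loss.

\begin{proposition}\label{p:two}
Let $C$ and $C'$ be cycles of lengths $c$ and $c'$ with at least two common points, and let $s_{ij}>2\eps$ for all distinct $i,j\in C\cup C'$. Let $t,t'$ be positive integers such that
\[
tc\le\eps|C|,\qquad t'c'\le\eps|C'|,\qquad tc+t'c'\le\eps|C\cup C'| .
\]
Then $f(C\cup C')\le|C\cup C'|-t-t'$.
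\end{proposition}

\textbf{Proof.} \emph{Step 1: products of matrices.} Let $G=GL_h(\mathcal O)$, and for $e\ge0$ let $E(e)=G\diag(\tau^e,1,\dots,1)G$. By the Smith normal form, each double coset of $G$ in $GL_h(\K)$ contains a diagonal matrix of powers of $\tau$. We need three facts.
\begin{itemize}
\item[(a)] Any two double cosets commute.
\item[(b)] If $h\ge2$ and $\bar e=(e+e')/2$, then $E(e)E(e')\subset E(\bar e)E(\bar e)$.
\item[(c)] If $e_1,\dots,e_z\in[0,c]$ have sum $hc$, then $\tau^cI\in E(e_1)\cdots E(e_z)$.
\end{itemize}
Fact (a) is Gelfand's trick: transposition reverses products and preserves every union of double cosets. For the other two, note that
\[
\begin{pmatrix}\tau^e&0\\0&1\end{pmatrix}
\begin{pmatrix}0&1\\1&\tau^\beta\end{pmatrix}
\begin{pmatrix}\tau^{e'}&0\\0&1\end{pmatrix}=
\begin{pmatrix}0&\tau^e\\\tau^{e'}&\tau^\beta\end{pmatrix},
\]
whence
\begin{equation}\label{e:smith}
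\diag(\tau^{e+e'-\beta},\tau^\beta,1,\dots,1)\in E(e)E(e')\qquad\text{for }0\le\beta\le\min(e,e').
\end{equation}
A matrix in $E(e)E(e')$ has entries in $\mathcal O$, its residue matrix has rank at least $h-2$, and its determinant has valuation $2\bar e$. So its Smith form is $\diag(\tau^{2\bar e-\beta},\tau^\beta,1,\dots,1)$ with $0\le\beta\le\bar e$, and (b) follows from~(\ref{e:smith}).

To prove (c), write $e_1+\dots+e_j=lc+\xi$ with $l$ an integer and $0\le\xi<c$. We claim that $E(e_1)\cdots E(e_j)$ contains $\diag(\tau^c,\dots,\tau^c,\tau^\xi,1,\dots,1)$, with $l$ entries $\tau^c$. To pass from $j$ to $j+1$ when $\xi+e_{j+1}\le c$, multiply the entry $\tau^\xi$ by $\tau^{e_{j+1}}$. Otherwise $l+2\le h$, and we use~(\ref{e:smith}) in positions $l+1,l+2$ with $\beta=\xi+e_{j+1}-c$.

\emph{Step 2: dividing the points.} Fix two common points $a,b$. Split the other points of $C\cup C'$ into disjoint sets $D\subset C$ and $D'\subset C'$, with $|D|$ as small as possible subject to $tc-\eps|D|\le2\eps$. Such a splitting exists since $tc\le\eps|C|$. The numbers $tc-\eps|D|$ and $t'c'-\eps|D'|$ have sum at most $2\eps$. The second of them is also at most $2\eps$, because by minimality either $D'=C'\setminus\{a,b\}$ or the first exceeds $\eps$. So their positive parts $e,e'$ satisfy $e+e'\le2\eps<\min(c,c')$. Choose $e_v\in[0,\eps]$ such that
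\[
e+\sum_{v\in D}e_v=tc,\qquad e'+\sum_{v\in D'}e_v=t'c',\qquad e_a=e_b=\frac{e+e'}2 .
\]
Shorten the cycles to $D\cup\{a,b\}$ and $D'\cup\{a,b\}$. Give each arc $(v,w)$ a weight not less than $d_{vw}$, so that the total weights of the two cycles are exactly $c$ and $c'$.

\emph{Step 3: a system with $t+t'$ independent solutions.} We attach to each $v\in D$ a $t\times t$ matrix $R_v\in E(e_v)$. To a path $v_0,\dots,v_l$ of weight $\lambda$ we attach $\tau^{-\lambda}R_{v_{l-1}}\cdots R_{v_1}$. Let $F_1$ and $F_2$ be attached to the paths from $a$ to $b$ and from $b$ to $a$ in the first cycle. By (c) the $R_v$ can be chosen so that $F_2F_1P=I$ for some $P\in E(e)$. Do the same for the second cycle with matrices of size $t'$.

Taking block sums we obtain $\mathbf F_2\mathbf F_1\mathbf P=I$ in size $t+t'$, where $\mathbf P\in E(e)E(e')$. By (b), $\mathbf P=QQ'$ with $Q,Q'\in E(e_a)$. By (a), $\mathbf F_1Q=R_b\mathbf F_1g$ with $R_b\in E(e_b)$ and $g\in G$. Putting $R_a=gQ'\in E(e_a)$ we get
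\begin{equation}\label{e:mono}
\mathbf F_2R_b\mathbf F_1R_a=I .
\end{equation}

Take unknown vectors $\xi_v$, lying in $\K^t$ for $v\in D$, in $\K^{t'}$ for $v\in D'$, and in $\K^t\times\K^{t'}$ for $v=a,b$. For each arc $(v,w)$ of the first cycle, of weight $\lambda$, require that $R_v\xi_v$ and $\tau^\lambda\xi_w$ have the same $\K^t$-component. Impose the same condition on the $\K^{t'}$-components along the second cycle. This linear system is square. By~(\ref{e:mono}), every value of $\xi_a$ extends to a solution, so its corank is at least $t+t'$.

\emph{Step 4: elimination.} The matrix of the system is $R+X$, where $R$ is block diagonal with blocks $R_v$, and the entries of the blocks of $X$ satisfy
\begin{equation}\label{e:inv}
\val X_{vw}\ge d_{vw}\quad(v\ne w),\qquad\val X_{vv}>\eps .
\end{equation}
Multiplying on both sides by block diagonal matrices invertible over $\mathcal O$, we keep~(\ref{e:inv}) and make $R_v=\diag(\tau^{e_v},1,\dots,1)$. Now remove all indices of each block except the first, one at a time, by taking Schur complements. Each pivot has valuation $0$, so each step subtracts from an entry of $X$ a unit multiple of a product of two entries of $X$. This preserves~(\ref{e:inv}), because $d_{vu}+d_{uw}\ge d_{vw}$ and $s_{vu}>\eps$ for $u\ne v$. It also preserves the corank. The final matrix has diagonal valuations $e_v\in[0,\eps]$, so it is a lift of $C\cup C'$.\hfill$\square$

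\section{The upper bound in low dimensions}\label{s:low}

We first prove a statement in which $\eps>0$ and $k\ge0$ are free parameters, so that induction on $k$ is possible. Let $\sigma$ be real and put $\ell=\eps+\sigma$. For an integer $i$ with $0\le i<\sigma$, a \emph{cycle of defect $i$} is a cycle with $k+1-i$ points and of length at most $\ell-i$. A set $S$ has \emph{property $H(k,\sigma)$} if each of its separated $(k+1)$-subsets contains a cycle of some defect. When $\sigma\le0$ this means that there are no such subsets, and then $f(S)\le k$ by Prop.~\ref{p:basic},~3).

The next proposition disposes of points that are far apart.

\begin{proposition}\label{p:pin}
Let $W$ be a separated proper subset of $S$ with $\omega\le k$ points. Put $k'=k-\omega$ and $\sigma'=\sigma-\omega+1$. Assume that
\begin{itemize}
\item[1)] $k'\ge2\sigma'$;
\item[2)] every $v\in S$ has $s_{av}\le2\eps$ for some $a\in W$;
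\item[3)] every separated $(k+1)$-set $Y$ with $W\subset Y\subset S$ contains a cycle of some defect having at most one point in $W$.
\end{itemize}
Then there is a set $R\subset S$ with property $H(k',\sigma')$ such that $|R|\le|S|-\omega-1$ and $f(S\setminus R)\le\omega$.
\end{proposition}

\textbf{Proof.} If some point is close to a point of $W$, obtain $R$ by deleting $W$ and all such points from $S$. Otherwise delete $W$ and one arbitrary further point. In the first case $f(S\setminus R)\le\omega$ by the proof of Prop.~\ref{p:basic},~3). In the second case this follows from assumption 2) and Prop.~\ref{p:basic},~2).

Let $Y'\subset R$ be separated with $k'+1$ points. Then $Y'\cup W$ is separated, and the cycle given by assumption 3) has a defect $i\ge\omega-1$. Put $i'=i-\omega+1<\sigma'$. The cycle has length at most $\eps+\sigma'-i'$ and has at least $k'+1-i'$ points in $Y'$. This number is at least $2$ by assumption 1). It remains to delete the superfluous points.\hfill$\square$

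Now suppose that
\begin{equation}\label{e:stand}
0<\sigma\le\eps,\qquad k\ge2\sigma,\qquad s_{ij}\le\ell\ \text{ for all }i,j\in S .
\end{equation}
Put $\gamma=\ell/\sigma\ge2$, and write $\gamma=q+\theta$ with $q$ an integer and $0\le\theta<1$. For $0\le i<\sigma$ put
\begin{equation}\label{e:gamma}
\gamma_i=\frac{\ell-i}{\sigma-i}=\gamma+\frac{i(\gamma-1)}{\sigma-i}.
\end{equation}
Since $(z-1)\ell\le z\eps$ for $z\le q$, Prop.~\ref{p:basic},~2) gives $f\le1$ for any $q$ points of $S$. By Prop.~\ref{p:basic},~4), any set of at most $h\gamma_i$ points on a cycle $C$ of defect $i$ has $f\le h$. Together these facts give, for $T\subset S$ and integers $0\le b\le h$,
\begin{equation}\label{e:cover}
|T\setminus C|\le bq\quad\text{and}\quad|T|\le bq+(h-b)\gamma_i\qquad\Longrightarrow\qquad f(T)\le h .
\end{equation}

A \emph{seed} is a set $Z\subset S$ of at most $q$ points which has a point $a$ with
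\[
\sum_{v\in Z\setminus\{a\}}(\ell-s_{av})\ge(1-\theta)\sigma .
\]
For instance, two close points form a seed. Since $q\ell-(1-\theta)\sigma=(q+1)\eps$, Prop.~\ref{p:basic},~2) gives $f\le1$ for any $q+1$ points of $S$ that include a seed. Sets without seeds are treated next.

\begin{proposition}\label{p:seedless}
Assume~(\ref{e:stand}). Let $S$ have property $H(k,\sigma)$, at least $k+1$ points, and no seeds. Let $z\le|S|$ and $h\le k$ be nonnegative integers such that either
\[
\text{\rm(I)}\quad z+1\le h\gamma,\qquad\text{or}\qquad\text{\rm(II)}\quad z\le h\gamma\ \text{ and }\ \ell=k+1 .
\]
Then $S$ has a subset $T$ with $|T|=z$ and $f(T)\le h$.
\end{proposition}

\textbf{Proof.} We use induction on $z$, and may assume that $z,h\ge1$. The set $S$ is separated. If each of its $(k+1)$-subsets carries a cycle of defect $0$, then Prop.~\ref{p:ham} applies to any $z$ points. So fix a cycle $C\subset S$ of defect $i\ge1$.

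\emph{Step 1: a covering criterion.} A cycle in $S$ of defect $j\ge1$ has $k+1-j>\sigma+1$ points, and $s\le\ell-j$ on it. If it had at most $q$ points, it would be a seed. So it has more than $q$ points, and since $q$ of them do not form a seed,
\begin{equation}\label{e:noseed}
(q-1)j<(1-\theta)\sigma .
\end{equation}
Let $C'\subset S$ have defect $j\ge0$, let $T\subset S$, and suppose that $b=|T\setminus C'|\le j$. We claim that, for every integer $g\ge0$,
\begin{equation}\label{e:tail}
|T|\le g\gamma\quad\text{and}\quad(g+j-b)(\gamma-1)\ge\sigma\qquad\Longrightarrow\qquad f(T)\le g .
\end{equation}
For $j=0$ this is~(\ref{e:cover}). For $j\ge1$, inequality~(\ref{e:noseed}) gives
\[
(g-b)(\gamma-1)\ge\sigma-j(q-1+\theta)>\theta(\sigma-j).
\]
So $g>b$, and $(g-b)(\gamma_j-\gamma)\ge b\theta$ by~(\ref{e:gamma}). Hence $bq+(g-b)\gamma_j\ge g\gamma$, and~(\ref{e:cover}) applies again.

\emph{Step 2: the case $z\le k+1$.} If $z\le|C|$, take $T\subset C$ and use~(\ref{e:cover}) with $b=0$. Otherwise take $T\supset C$. Then $b=z-|C|\le i$ and $(h+i-b)\gamma\ge z+i-b=k+1>2\sigma$. As $\gamma-1\ge\gamma/2$, criterion~(\ref{e:tail}) applies with $g=h$.

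From now on $u=z-k-1\ge1$. Deleting points, and choosing $C$ afresh as above, we may assume that $|S|=z$. We have to prove that $f(S)\le h$.

\emph{Step 3: removing a part of $C$.} For $a\ge1$ we have $(a-1)(\gamma-2)\ge0$, that is,
\begin{equation}\label{e:elem}
2a(\gamma-1)\ge(a+1)\gamma-2 .
\end{equation}
Take $a=\lfloor|C|/\gamma\rfloor$, which is positive by Step 1. Then $2a(\gamma-1)>|C|-2\ge2(\sigma-i)$, so $a\gamma_i>a\gamma+1$. Choose $Z\subset C$ with $|Z|=\lceil a\gamma\rceil\le a\gamma_i$; it has $f(Z)\le a$. If $|Z|\le u$, we finish by applying the induction hypothesis to $S\setminus Z$, $z-|Z|$ and $h-a$.

So let $|Z|>u$. Put $a_1=\lceil u/\gamma_i\rceil\le a$, and choose $Z_1\subset Z$ with
\[
|Z_1|=\min(|Z|,\lfloor a_1\gamma_i\rfloor)\ge u .
\]
Then $f(Z_1)\le a_1$. Put $T=S\setminus Z_1$ and $g=h-a_1$; it suffices to show that $f(T)\le g$. The nonempty set $T$ lies in a $(k+1)$-subset of $S$. So there is a cycle $C'$ of some defect $j$ with $|T\setminus C'|\le j$. Since $(a_1-1)\gamma<u$, we also have
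\begin{equation}\label{e:g}
(g+1)\gamma>h\gamma-u .
\end{equation}

\emph{Step 4: case} (I). As $|Z_1|>a_1\gamma-1$, we have $|T|<g\gamma$, and so $g\ge1$. By~(\ref{e:g}), $(g+1)\gamma>k+2$. By~(\ref{e:elem}), $2g(\gamma-1)>k\ge2\sigma$. So~(\ref{e:tail}) applies.

\emph{Step 5: case} (II). Here $k+1=\sigma\gamma$. Hence $h>\sigma>1$, and~(\ref{e:g}) gives $g>\sigma-1$.

If $j=0$, then $S\setminus Z$ lies on $C'$ and has at most $(h-a)\gamma$ points. So $f(S)\le a+(h-a)$.

If $j\ge2$, use~(\ref{e:cover}) with $b=j-1<g$. This is possible because $bq\ge j$ and $(g-b)\gamma_j>(\sigma-j)\gamma_j=k+1-j$.

If $j=1$, use~(\ref{e:cover}) with $b=1$. We must check that $|T|\le q+(g-1)\gamma_1$. Suppose first that $Z_1\ne Z$, so that $|Z_1|>a_1\gamma_1-1$. From $h>\sigma$ and~(\ref{e:gamma}) we get $h\gamma\le(h-1)\gamma_1+1$. Hence $|T|<(g-1)\gamma_1+2$, which is enough as $q\ge2$. Suppose next that $Z_1=Z$, so that $|T|\le g\gamma$. For $g=1$ this gives $|T|\le q$. For $g\ge2$ we have $\sigma-1<2(g-1)$, whence $(g-1)(\gamma_1-\gamma)>(\gamma-1)/2\ge\theta$, and so $g\gamma\le q+(g-1)\gamma_1$.\hfill$\square$

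\begin{proposition}\label{p:low}
Let $0<\sigma\le\eps$ and $k\ge2\sigma$. Let $S$ have property $H(k,\sigma)$, and put $m=|S|-k$. Assume that either
\[
\text{\rm(I)}\quad(m+1)\sigma\le k\eps,\qquad\text{or}\qquad\text{\rm(II)}\quad m\sigma\le k\eps\ \text{ and }\ \ell=k+1 .
\]
Then $f(S)\le k$.
\end{proposition}

\textbf{Proof.} We use induction on $k$, and may assume that $m\ge1$.

Suppose that $s_{ij}>\ell$ for some $i,j\in S$. Extend $\{i,j\}$ to a maximal set $W\subset S$ in which all pairs have $s>\ell$. A cycle of any defect has at most one point in $W$, so $2\le\omega=|W|\le k$. Since $\ell\le2\eps$, Prop.~\ref{p:pin} applies, and it suffices to show that $f(R)\le k'$. This is clear if $\sigma'\le0$. Otherwise note that $k\sigma'\le k'\sigma$, because $\omega\sigma\le(\omega-1)k$. Hence
\[
(|R|-k'+1)\sigma'\le m\sigma'\le k'\eps ,
\]
and case (I) of the induction hypothesis applies to $R$.

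So we may assume~(\ref{e:stand}). We have $|S|+1\le k\gamma$ in case (I) and $|S|\le k\gamma$ in case (II). Thus $e=|S|-qk$ is less than $k$. If $e\le0$, cover $S$ by $k$ sets of at most $q$ points. Otherwise take a maximal family of disjoint seeds, and let $\pi$ be their number. If $\pi\ge e$, partition $S$ into $e$ sets of $q+1$ points, each including a seed, and $k-e$ sets of $q$ points.

If $\pi<e$, then the complement of the union of the chosen seeds contains no seed. Its size is at least $|S|-q\pi\ge q(k-e+1)+e\ge k+1$. As $q+1>\gamma$, Prop.~\ref{p:seedless} finds in it a set $T$ with $|T|=|S|-(q+1)\pi$ and $f(T)\le k-\pi$. The set $S\setminus T$ splits into $\pi$ sets of $q+1$ points, each including a seed.\hfill$\square$

We return to Prop.~\ref{p:main}. If $r_k(A)=\infty$, the upper bound is trivial. If $r_k(A)=0$, take $\eps=0$. Then no $k+1$ points are separated, so $f(N)\le k$ and Prop.~\ref{p:lift} applies. In the remaining case we may assume that $r_k(A)=1$, by multiplying $A$ and all exponents of $\tau$ by a positive constant. Call a cycle $C$ \emph{light} if $d(C)\le|C|$. By Prop.~\ref{p:radius},
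\begin{equation}\label{e:light}
\text{every $(k+1)$-subset of $N$ contains a light cycle.}
\end{equation}
From now on
\[
m=n-k,\qquad\eps=\frac{(k+1)m}{n},\qquad\sigma=k+1-\eps=\frac{(k+1)k}{n}.
\]
By Prop.~\ref{p:lift}, it remains to deduce $f(N)\le k$ from~(\ref{e:light}).

A light cycle $C$ in a separated $(k+1)$-set satisfies $\eps<d(C)\le|C|$, so it is a cycle of defect $k+1-|C|$. Thus~(\ref{e:light}) gives property $H(k,\sigma)$ for $N$.

\begin{proposition}\label{p:case1}
If $m\ge k+2$, then~(\ref{e:light}) implies $f(N)\le k$.
\end{proposition}

\textbf{Proof.} We have $\sigma\le\eps$, $2\sigma\le k$, $m\sigma=k\eps$ and $\ell=k+1$. Apply case (II) of Prop.~\ref{p:low}.\hfill$\square$

\section{The upper bound in high dimensions}\label{s:high}

In this section $m\le k+1$, so that $m\le2\eps$. The previous section enters through the following consequence of Props.~\ref{p:pin} and~\ref{p:low}.

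\begin{proposition}\label{p:pincor}
If a set $W$ satisfies the assumptions of Prop.~\ref{p:pin} with $S=N$, and if $\sigma'\le\eps$, then $f(N)\le k$.
\end{proposition}

\textbf{Proof.} We need $f(R)\le k'$, and may assume that $\sigma'>0$. Then $(|R|-k'+1)\sigma'\le m\sigma'\le2\eps\sigma'\le k'\eps$, which is case (I) of Prop.~\ref{p:low}.\hfill$\square$

Most points will now be covered by pairs, so we need two elementary facts about matchings.

\begin{proposition}\label{p:graph}
Let a graph on $z$ vertices have independence number $\omega$ and matching number $\nu$.
\begin{itemize}
\item[1)] For every independent set $W$ of size $\omega$, some matching covers all vertices outside $W$.
\item[2)] We have $\omega\ge z-2\nu$. In the case of equality, the graph is a disjoint union of $\omega$ cliques of odd size.
\end{itemize}
\end{proposition}

\textbf{Proof.} 1) A maximal matching of the vertices outside $W$ leaves an independent set $W'$ of them uncovered. Each $X\subset W'$ has at least $|X|$ neighbours in $W$, since otherwise replacing these neighbours by $X$ would enlarge $W$. By Hall's theorem, $W'$ can be matched into $W$.

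2) The set $U$ left uncovered by a maximum matching is independent and has $z-2\nu$ vertices. Suppose that $|U|=\omega$. Then both ends of an edge $ab$ of the matching have neighbours in $U$. As the matching cannot be enlarged, they have just one neighbour $u\in U$, the same for both. So the closed neighbourhoods $Q_u$, for $u\in U$, partition the vertices into odd sets. Replacing $ab$ by $ub$ uncovers $a$ instead of $u$. Hence every transversal of the sets $Q_u$ is left uncovered by a maximum matching, and is therefore a maximum independent set. Independence excludes edges between different sets $Q_u$, and then maximality shows that each $Q_u$ is a clique.\hfill$\square$

\begin{proposition}\label{p:case2}
If $m=k+1$, then~(\ref{e:light}) implies $f(N)\le k$.
\end{proposition}

\textbf{Proof.} Suppose that $f(N)>k$. We have $n=2k+1$ and
\[
\eps=\frac{(k+1)^2}{2k+1}>\frac{k+1}2+\frac14 .
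\]
Let $\Gamma$ be the graph on $N$ in which distinct points $i,j$ are adjacent if $s_{ij}\le k+1$. Each edge has $f\le1$, and a light cycle with at most $k+1$ points is a clique. Let $W$ be a maximum independent set of $\Gamma$. Then $\omega=|W|\le k$ by~(\ref{e:light}). If $\omega\ge3$, then $k'-2\sigma'=k-2\sigma+\omega-2>0$, since $2\sigma<k+1$. So Prop.~\ref{p:pincor} applies, a contradiction. Thus $\omega\le2$.

Call a set $Z$ of odd size \emph{saving} if $f(Z)\le(|Z|-1)/2$. There are two sources of such sets.

(A) A triangle of $\Gamma$ is saving if one of its pairs has $s\le3\eps-k-1$, by Prop.~\ref{p:basic},~2). This covers close pairs. When $k=2$ it covers all pairs with $s\le2$.

(B) If $k\ge3$, then a separated light cycle with $c\le k$ points contains a saving set. Indeed, $c>\eps>2$. For odd $c$, apply Prop.~\ref{p:basic},~4) to the whole cycle with $t=(c+1)/2\le\eps$. For even $c$, apply it to $c-1$ of the points with $t=c/2$. This is allowed because
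\[
\frac{c^2}{2c-2}=\frac{c+1}2+\frac1{2c-2}\le\frac{k+1}2+\frac16<\eps .
\]

\emph{Case 1: $\omega=1$.} The graph is complete, so any saving set gives $f(N)\le k$. By (A), $N$ is separated. By (A) and (B), no light cycle has at most $k$ points. So any $k+1$ points lie on a cycle of length at most $k+1$. Prop.~\ref{p:ham}, with $h=k$ and $\ell=k+1$, gives $f(N)\le k$.

\emph{Case 2: $\omega=2$ and $k\ge3$.} Extend $W$ to a separated $(k+1)$-set. A light cycle in it has at most $k$ points, so by (B) there is a saving set $Z$ with $|Z|\le k$. The even set $N\setminus Z$ has no perfect matching, since $f(N)>k$. By Prop.~\ref{p:graph},~2), it consists of two odd cliques $Q_1,Q_2$ with no edges between them.

One of these cliques contains a saving set. If there is a close pair in $Q_1\cup Q_2$, this follows from (A). Otherwise apply (B) to a light cycle in a $(k+1)$-subset of $Q_1\cup Q_2$ that meets both cliques. Covering the remaining points of $Q_1\cup Q_2$ by edges and one singleton, we get $f(Q_1\cup Q_2)\le|Q_1\cup Q_2|/2$. Hence $f(N)\le k$.

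\emph{Case 3: $\omega=k=2$.} Here $n=5$ and $\eps=1.8$. Every triple that is not a triangle of $\Gamma$ contains a pair with $s\le2$. The complement of $\Gamma$ has no triangles, so it is either bipartite or a $5$-cycle.

In the bipartite case $N$ splits into two nonempty cliques. If $\Gamma$ has an isolated vertex, then the other four points have all $s\le2$, and so have $f\le1$ by Prop.~\ref{p:basic},~2). Otherwise the cliques can be taken to be $\{1,2,3\}$ and $\{4,5\}$, with $1$ and $4$ not adjacent. By (A) we may assume that no pair in $\{1,2,3\}$ has $s\le2$. Then $s_{24},s_{34}\le2$. If $1$ and $5$ are adjacent, cover $N$ by $\{2,3,4\}$ and $\{1,5\}$. If not, then $s_{25}\le2$, and we use $\{2,4,5\}$ and $\{1,3\}$. In each case $f(N)\le2$.

If the complement is a $5$-cycle, then so is $\Gamma$, and all its edges have $s\le2$. Number the points along it in a direction for which its length is at most $5$. Rescale so that $d_{51}=d_{12}=0.8$, $d_{23}=1.6$ and $d_{34}=0.2$. Then $d_{45}\le1.6$, and
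\[
\tau^{1.8}\begin{pmatrix}
1&1&0&0&1\\
1&1&1&1&0\\
0&0&1&1&-1\\
0&0&1&1&-1\\
1&1&0&0&1
\end{pmatrix}
\]
is a lift of rank $2$.\hfill$\square$

\begin{proposition}\label{p:case3}
If $m\le k$, then~(\ref{e:light}) implies $f(N)\le k$.
\end{proposition}

\textbf{Proof.} Suppose that $f(N)>k$. We have $2\eps\ge m+1$, since this is equivalent to $(m-1)(k-m)\ge0$. This time let distinct points $i,j$ be adjacent in $\Gamma$ if $s_{ij}\le2\eps$. Each edge has $f\le1$, so the matching number $\nu$ is at most $m-1$. Hence the independence number satisfies
\begin{equation}\label{e:omega}
\omega\ge n-2\nu\ge k-m+2 .
\end{equation}

Let $W$ be any maximum independent set. By Prop.~\ref{p:graph},~1), there is a matching, with $\pi\le m-1$ edges, whose uncovered set $U$ lies in $W$. Since $k<f(N)\le\pi+f(U)$ and $|U|=n-2\pi$,
\begin{equation}\label{e:U}
f(U)>|U|-(m-\pi).
\end{equation}
We claim that
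\begin{equation}\label{e:small}
\text{if $U\subset Y$ and $|Y|=k+1$, then light cycles in $Y$ have at most $2\eps$ points.}
\end{equation}
Indeed, let a light cycle $C\subset Y$ have $c>2\eps$ points. At most $e=|Y\setminus U|=2\pi-m+1$ of them lie outside $U$, so
\[
\frac{\eps|C\cap U|}{c}\ge\eps-\frac e2\ge m-\pi .
\]
Prop.~\ref{p:basic},~4), applied to $C\cap U$ with $t=m-\pi$, contradicts~(\ref{e:U}). This proves~(\ref{e:small}). The cycles in~(\ref{e:small}) have length at most $2\eps$, so they are cliques of $\Gamma$.

\emph{Case 1: $\omega\ge k+1$.} No cycle in $W$ is a clique. So, by~(\ref{e:light}) and~(\ref{e:small}), $U$ does not lie in a $(k+1)$-subset of $W$. Thus $|U|=k+1+u$ with $1\le u\le m-1$. Let $C\subset U$ be a light cycle with the least number $c$ of points. Then $u<2\eps<c\le k+1$. Delete $u$ points of $C$ from $U$, and take a light cycle $C'$ in what remains. It has $c'\ge c$ points, and $|C\cup C'|\ge c'+u$.

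Put $t=\lfloor\eps\rfloor\ge m/2$ and $t'=m-\pi-t\le m/2\le\eps-\frac12$. Prop.~\ref{p:basic},~4) gives $f(C)\le c-t$, so $t'\ge1$ by~(\ref{e:U}). If $|C\cap C'|\le1$, then $t'c'\le\eps(c'-1)\le\eps|C'\setminus C|$. So $f(C'\setminus C)\le|C'\setminus C|-t'$, contradicting~(\ref{e:U}).

So $|C\cap C'|\ge2$. Since $\eps/(k+1)=m/n\le\frac12$, we have
\[
m-\pi\le\frac{\eps(n-2\pi)}{k+1}=\eps+\frac{\eps u}{k+1}\le\eps+\frac{\eps u}{c}.
\]
Therefore
\[
tc+t'c'=(m-\pi)c+t'(c'-c)\le\eps(c'+u)\le\eps|C\cup C'| .
\]
The lengths of $C$ and $C'$ are at most $c$ and $c'$, and $t,t'\le\eps$. So Prop.~\ref{p:two} applies, and again contradicts~(\ref{e:U}).

\emph{Case 2: $k-m+3\le\omega\le k$.} We have $k'-2\sigma'=2\eps+\omega-k-4\ge0$ and $\sigma'\le m-1-\eps\le\eps$. Assumption 2) of Prop.~\ref{p:pin} holds because $W$ is maximal, and assumption 3) holds by~(\ref{e:small}). Prop.~\ref{p:pincor} gives $f(N)\le k$.

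\emph{Case 3: $\omega=k-m+2$.} By~(\ref{e:omega}) and Prop.~\ref{p:graph},~2), $\Gamma$ is a disjoint union of cliques $Q_1,\dots,Q_\omega$ with $|Q_j|=2c_j-1$. Here $\sum c_j=k+1$ and $\sum(c_j-1)=m-1$. Covering by edges and a singleton gives $f(Q_j)\le c_j$.

Suppose that each $Q_j$ has $c_j$ points containing no light cycle. Together these points form a $(k+1)$-set that includes a maximum independent set. By~(\ref{e:light}) it contains a light cycle, and by~(\ref{e:small}) this cycle lies in one clique, which is absurd.

So for some $j$ any $c_j$ points of $Q_j$ contain a light cycle, and $2\le c_j\le m$. Apply Prop.~\ref{p:case2} to the principal submatrix of $A^*$ on $Q_j$, with $c_j-1$ in place of $k$. Its constant is
\[
\frac{c_j^2}{2c_j-1}\le\frac{c_j+1}2\le\eps ,
\]
so $f(Q_j)\le c_j-1$. Hence $f(N)\le k$.\hfill$\square$

Props.~\ref{p:case1}, \ref{p:case2} and~\ref{p:case3} cover all $n$ and $k$, so Prop.~\ref{p:main} is proved. A last example shows that it cannot be stated for arbitrary tropical polytopes.

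\medskip
\emph{Example 3.} The cocircuit matrix of the Fano plane has tropical rank $3$, while its Kapranov rank over $\mathbb C$ exceeds $3$; see~\cite{DSS}. Its column span is two-dimensional, so its third inner radius is $0$. Yet the span lies in no realizable tropical linear space of rank $3$. Thus the second assertion of Prop.~\ref{p:main} fails for this polytope, whatever the constant.

\end{document}
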